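\documentclass[english,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{teor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\halt}{\mathsf{halt}}

\title{Equilibrium states without zero temperature limit on one-dimensional quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a translation invariant nearest neighbor interaction on a chain with finitely many states per site, and let $\omega_t$ be its unique equilibrium state at inverse temperature $t$. For classical interactions, $\omega_t$ converges as $t\to\infty$ by a theorem of Br\'emont \cite{Bre03}. We prove that this is false for quantum interactions. In a single one-parameter family, arbitrarily close to a classical interaction, the limit fails to exist for almost every parameter, and every nonempty compact connected subset of an infinite-dimensional simplex occurs as the set of accumulation points. We also prove that the existence of the limit is undecidable, and in fact $\Pi_3$-complete, for interactions with integer entries. For finite range interactions with finitely many states per site, such behavior was previously known only in dimension at least two \cite{ChH10,ChSh20,BBDT24,GST23}.
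\end{abstract}

\section{Introduction}

A one-dimensional system with an interaction of finite range has exactly one equilibrium state at each inverse temperature $t$. The accumulation points of these states as $t\to\infty$ are ground states. A central problem of the thermodynamic formalism is to decide when there is only one accumulation point, that is, when cooling the system selects a definite state.

For classical systems on a finite alphabet the answer is always positive. This was proved by Br\'emont \cite{Bre03}, and other proofs are given in \cite{Lep05,ChGU11}. Recently Jenkinson and Pollicott \cite{JePo26} showed that the limit gives an algebraic mass to each cylinder. For summable potentials on countable Markov shifts, accumulation points exist and the entropy converges. This is due to \cite{JMU05,Mor07} in the finitely primitive case and to Freire and Vargas \cite{FrVa18} in the transitive case. Convergence for summable Markov potentials was proved by Kempton \cite{Kem11} under the big images and preimages property. The transitive case, left open in \cite{FrVa18}, was settled in \cite{BLMV23}.

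The known counterexamples for lattice systems give up one of Br\'emont's hypotheses. They have continuous spins \cite{vER07,CRL15}, or infinite range \cite{ChH10,CRL15,BGT18}, or dimension at least three \cite{ChH10}, or dimension two \cite{ChSh20,BBDT24}. Among translation invariant finite range interactions with finitely many states per site, this leaves one case: quantum spin chains. Their equilibrium states are unique and depend analytically on the temperature \cite{Ara69,Ara75}, just as in the classical case. We show that their zero temperature behavior is completely different.

A nearest neighbor interaction is a Hermitian matrix $h$ on $\C^d\otimes\C^d$. It is classical if it is diagonal, and then $-h$ is a Markov potential on the full shift with $d$ symbols. Let $\omega_t$ be the equilibrium state of $h$, and let $\Acc(h)$ be the set of weak* accumulation points of $\omega_t$ as $t\to\infty$. This set is always nonempty, compact and connected. Given a subspace $\C^2\subset\C^d$, let $\mathcal{F}$ be the set of all mixtures of the product states $\cdots\otimes v\otimes v\otimes\cdots$, with $v$ a unit vector in $\C^2$. It is an affine copy of the simplex of probability measures on the two-dimensional sphere.

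\begin{teor}\label{teor1}
There are an integer $d$, a subspace $\C^2\subset\C^d$ and a family of nearest neighbor interactions
\[
h_\alpha=h^{(0)}+\cos(2\pi\alpha)\,h^{(1)}+\sin(2\pi\alpha)\,h^{(2)},\qquad \alpha\in[0,1],
\]
with the following properties.
\begin{enumerate}[(i)]
\item For every nonempty compact connected set $K\subset\mathcal{F}$, the parameters $\alpha$ such that $\Acc(h_\alpha)=K$ are dense.
\item For Lebesgue almost every $\alpha$ we have $\Acc(h_\alpha)=\mathcal{F}$. In particular, the zero temperature limit does not exist.
\end{enumerate}
The family can be taken arbitrarily close to a fixed classical interaction.
\end{teor}

To our knowledge, no finite range quantum chain without zero temperature limit was known. Since $\mathcal{F}$ contains a Hilbert cube, theorem \ref{teor1} also determines the possible sets $\Acc(h)$ up to homeomorphism: they are all the nonempty compact connected metrizable spaces. The closest earlier result is by Gayral, Sablik and Taati \cite{GST23}. Up to computable homeomorphism, they realize every $\Pi_2$-computable compact connected set of measures by a classical finite range model in dimension two. Their work also brought the arithmetical hierarchy into the subject, and it is the model for our second result.

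\begin{teor}\label{teor2}
Let $(x_k)$ be a computable sequence of rational numbers in $[0,1]$. From a program for it one can compute a nearest neighbor interaction with integer entries and a one-site projection $A$ such that
\[
\liminf_{t\to\infty}\omega_t(A)=\liminf_{k\to\infty}x_k,\qquad \limsup_{t\to\infty}\omega_t(A)=\limsup_{k\to\infty}x_k,
\]
and $\omega_t$ converges if and only if $(x_k)$ does. The problem of deciding whether a nearest neighbor interaction with integer entries has a zero temperature limit is $\Pi_3$-complete, where $d$ is part of the input.
\end{teor}

So even when the limit exists, its values need not be computable numbers, in contrast with \cite{JePo26}. Both theorems use a large $d$, which we do not try to optimize. Corollary \ref{corqubit} gives theorem \ref{teor1} for $d=2$ at the price of a longer range.

The idea of the proofs is that a quantum chain with finitely many states can hide a countable Markov shift with a non-summable potential. We use a conserved symbol, the wall, which cuts the chain into independent segments. A segment of length $n$ carries a finite automaton and a Heisenberg ferromagnet. Its lowest energy is positive and exponentially small in the running time of the automaton, and its lowest eigenvector is magnetized in a direction computed by the automaton from $n$. At inverse temperature $t$, energy excludes the segments shorter than a threshold $\nu(t)\to\infty$, while entropy favors the shortest ones that remain. Thus the equilibrium state displays the outputs of the automaton on lengths close to $\nu(t)$. The automaton stores all its data in the positions of finitely many pebbles. This is essential, because an ordinary tape would give positive entropy to the configurations without walls, and these would dominate.

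The encoding of a computation in a ground state goes back to Feynman and Kitaev \cite{KSV02}. It was done for translation invariant chains in \cite{GoIr13}, and biased versions are studied in \cite{CLN18}. The division of a chain into segments with small energies depending on their length is used in \cite{BCLP20} to prove the undecidability of the spectral gap. We borrow these ideas, but we need none of the results of these papers.

Section 2 contains the definitions and the reduction to a renewal process. In section 3 we construct the interactions and study the spectrum of one segment. Section 4 describes the equilibrium states at low temperature and proves theorem \ref{teor1}, and section 5 proves theorem \ref{teor2}.

\section{Preliminaries}

We place a copy of $\C^d$ at each site of $\mathbb{Z}$. A local observable is an operator on finitely many sites, and a state is a positive normalized linear functional on the local observables. With the weak* topology, the states form a compact metrizable space. An interaction of range $R$ is a Hermitian operator $h$ on $R$ consecutive sites, and $h_i$ denotes its translate starting at the site $i$. Its pressure is
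\[
P(h)=\lim_{N\to\infty}\frac1N\log\Tr\exp\Big(-\sum_{i=1}^{N-R+1}h_i\Big).
\]
An equilibrium state at inverse temperature $t>0$ is a translation invariant state that maximizes $s(\omega)-t\omega(h)$, where $s$ is the von Neumann entropy per site. The maximum is $P(th)$.

We use the following standard consequences of Araki's uniqueness theorem; see \cite{Ara69,Ara75} and \cite[Section 6.2]{BrRo97}.
\begin{enumerate}[(E1)]
\item There is a unique equilibrium state $\omega_t$, and it depends continuously on $t$ and $h$.
\item The finite volume Gibbs states $e^{-tH}/\Tr e^{-tH}$ converge to $\omega_t$ as the interval increases to $\mathbb{Z}$. This remains true if fixed boundary terms are added to $H$ near the two ends.
\item For a Hermitian local observable $A$, the convex function $x\mapsto P(th-xA)$ has derivative $\omega_t(A)$ at $x=0$.
\end{enumerate}
By (E1), $\Acc(h)$ is a decreasing intersection of compact connected sets, so it is compact and connected.

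Let $e_0,e_1$ be the standard basis of $\C^2$, and let $\mathbb{S}$ be the sphere of unit vectors of $\C^2$ modulo phase. For $v\in\mathbb{S}$, let $\varphi_v$ be the product state with $v$ at each site. For a probability measure $m$ on $\mathbb{S}$, let $\varphi_m=\int\varphi_v\,dm(v)$. The functions $v\mapsto\varphi_v(A)$ form an algebra that is dense in $C(\mathbb{S})$ by the Stone--Weierstrass theorem. Hence $m\mapsto\varphi_m$ is an affine homeomorphism onto $\mathcal{F}$.

Now suppose that $\C^d=\C\#\oplus\mathcal{H}$, where $\#$ is a unit vector called the wall. Suppose also that $h$ has range two and commutes with the projection onto $\#$ at each of its two sites. For $n\geq0$, let $H_n$ be the restriction of $h_0+\dots+h_n$ to $\#\otimes\mathcal{H}^{\otimes n}\otimes\#$, and set
\[
Z_n=\Tr e^{-tH_n},\qquad \rho_n=e^{-tH_n}/Z_n.
\]

\begin{lema}\label{lemawalls}
Suppose that, for some real number $P$, the numbers $\pi_n=Z_ne^{-(n+1)P}$ form a probability vector with finite mean. Then $\omega_t$ is obtained as follows. The walls form the stationary renewal process in which consecutive walls are at distance $n+1$ with probability $\pi_n$. Given the walls, the segments between them are independent, and a segment of $n$ sites is in the state $\rho_n$.
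\end{lema}

\begin{proof}
Consider the Gibbs state on $(-N,N)$ with walls fixed at $\pm N$. The Hamiltonian is a direct sum over the positions of the walls, and each summand is a sum of operators $H_n$ on disjoint segments. This gives the conditional states. A pattern with segments of lengths $j_1,j_2,\dots$ has weight $\prod_i Z_{j_i}=e^{2NP}\prod_i\pi_{j_i}$.

Let $u_j$ be the probability that the renewal process started at $0$ visits $j$. All $\pi_n$ are positive, so the renewal theorem gives $u_j\to u=1/\sum_n(n+1)\pi_n$. A given string of consecutive walls, going from $x$ to $y$, has probability $u_{N+x}u_{N-y}u_{2N}^{-1}\prod_i\pi_{j_i}$, where the product is over its segments. This tends to its stationary probability $u\prod_i\pi_{j_i}$. So the law of the segments that cover a fixed finite set converges in total variation, and (E2) concludes the proof.
\end{proof}

In the language of countable Markov shifts, the walls are the visits to $0$ in the renewal shift, whose transitions are $0\to n$ and $n+1\to n$ for $n \geq 0$. The corresponding Markov potential equals $\log Z_n$ on the cylinder $[0n]$ and vanishes outside $[0]$, and $P$ is its Gurevic pressure. This potential is not summable, so it lies outside the scope of \cite{FrVa18,BLMV23}.

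\section{Construction of the interactions}

The data of the construction are two unitary matrices $U_1,U_2$ on $\C^2$ and a computable sequence of nonempty finite lists of pairs of nonnegative integers,
\[
(a_{k,i},b_{k,i})_{0\leq i<M_k},\qquad k\geq1.
\]
We write $U_0$ for the identity. Our aim is to make $\omega_t$ follow the states $\varphi_{m_k}$, where
\begin{equation}\label{eqmk}
m_k=\frac1{M_k}\sum_{i=0}^{M_k-1}\delta_{v_{k,i}},\qquad v_{k,i}=U_2^{b_{k,i}}U_1^{a_{k,i}}e_0 .
\end{equation}

An \emph{automaton} has a finite set $Q$ of states, a head and $p$ labeled pebbles. It works on the interval $\{1,\dots,n\}$, for any $n\geq2$. A configuration consists of a state and of the positions of the head and the pebbles, which may coincide. The automaton sees its state, the pebbles on the site of the head, and whether this site is the first or the last one. As a function of this information only, either it has no move or it makes one move. In a move it changes state, and the head steps to an adjacent site of the interval, carrying some of the pebbles from its site. A move also emits a \emph{gate} $g\in\{0,1,2\}$, with $g=0$ unless the head starts at the site $1$.

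There are three distinguished states. We denote by $\start$, $\test$ and $\halt$ the configurations in these states with the head and all the pebbles at the site $1$. The configuration $\halt$ has no move.

\begin{lema}\label{lemaauto}
From a program for the lists one can compute an automaton with the following properties. There are integers $\ell\geq4$ and $n_k\geq M_k^2$, with $n_{k+1}\geq4n_k$, such that for every $n\geq2$:
\begin{enumerate}[(a)]
\item The run from $\start$ reaches $\halt$ after $T(n)=4n^\ell+O(n^{\ell-1})$ moves. It passes through $\test$ when $T'(n)$ moves remain, where $1\leq T'(n)=O(n^{\ell/4})$.
\item The nonzero gates emitted between $\test$ and $\halt$ form a word $1^a2^b$. If $n_k<n\leq n_{k+1}$ and $n\equiv i \pmod{M_k}$, then $(a,b)=(a_{k,i},b_{k,i})$.
\end{enumerate}
\end{lema}

\begin{proof}
We regard a pebble at the site $j+1$ as a counter with value $j\in\{0,\dots,n-1\}$. An \emph{instruction} consists of two round trips of the head from the site $1$ to the site $n$, so it takes $4(n-1)$ moves. In the first trip the automaton learns which counters are equal to $0$ or $n-1$. In the second it can emit a gate and change one counter by one unit, carrying the pebble one step on the way out or on the way back. So the automaton can run any counter program whose values stay below $n$, and it can detect an attempt to exceed this bound.

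We first describe the part from $\test$ to $\halt$. Counter machines compute all computable functions \cite{Min67}. Hence there is a machine with finitely many unbounded counters, started at zero, which runs through stages $k=1,2,\dots$ and, in stage $k$, displays the quadruples $(M_k,i,a_{k,i},b_{k,i})$ one after the other in four designated counters. We add a counter $z$ that is increased whenever one of the counters of this machine is. At the end of stage $k$ we multiply $z$ by $4M_k^2$, using scratch counters that never exceed the product. Let $n_k$ be the resulting value of $z$. It is the largest value taken by any counter in the first $k$ stages, and it satisfies the required inequalities.

The automaton runs this machine until the first attempt to increase a counter beyond $n-1$. Thus it completes stage $k$ if and only if $n_k<n$. Each time a quadruple is displayed, it tests whether $n\equiv i\pmod{M_k}$ by running an auxiliary counter up to $n-1$ while counting modulo $M_k$. If so, it copies $(a_{k,i},b_{k,i})$ to a buffer. When a stage is completed, it copies the buffer to two output counters, which are initially zero. None of these operations needs a value above $n-1$. When the simulation stops with output $(a,b)$, the automaton emits $1^a2^b$, resets all counters to zero and enters $\halt$. If this part uses $p'$ counters, then $T'(n)=O(n^{p'+1})$, because a terminating run never repeats a configuration. We set $\ell=4(p'+1)$.

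The part from $\start$ to $\test$ is a delay that uses $\ell-1$ further counters. Each has a direction, stored in the state and initially upward. At each instruction we move the first counter that can move in its direction, and we reverse the directions of the counters before it. This visits each point of $\{0,\dots,n-1\}^{\ell-1}$ once. When no counter can move, we reset them all and enter $\test$. Therefore $T(n)-T'(n)=4(n-1)(n^{\ell-1}+O(n))$, which proves (a).
\end{proof}

We fix this automaton, and we write
\[
v_n=U_2^bU_1^ae_0,
\]
where $1^a2^b$ is the word that it emits on the interval of length $n$.

We encode a configuration $c$ by a word $w(c)$ of length $n$ in a finite alphabet $\mathcal{A}$. The letter at the site $i$ records whether $i$ is the first site, the last site or neither. For the head and for each pebble, it records whether that object is to the left of $i$, at $i$, or to the right of $i$. If the head is at $i$, it also records the state.

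A pair of symbols of $\mathcal{A}\cup\{\#\}$ is \emph{allowed} if it occurs in some word $\#w(c)\#$. Looking at each component of the letters separately, we see that a word $\#w\#$ with $w\in\mathcal{A}^n$ has only allowed pairs if and only if $n\geq2$ and $w=w(c)$ for some $c$. In this case we call $w$ \emph{legal}. Among legal words, each of $\start$, $\test$ and $\halt$ is determined by its first letter, to which we give the same name.

A move of the head between the sites $i$ and $i+1$ changes only the letters at these two sites. So the moves are described by finitely many rules $\sigma\tau\to\sigma'\tau'$, each with a gate $g$. There is one rule for each allowed pair $\sigma\tau$ in which the head is about to pass from one site to the other. A rule only redistributes between two sites the objects that lie on them. Hence, applied in either direction, it takes legal words to legal words.

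Let $\mathcal{H}=\C^{\mathcal{A}}\otimes\C^2$ and $\C^d=\C\#\oplus\mathcal{H}$, so that each site is either a wall or carries a letter and a spin. Let $o\in\mathcal{A}$ be the letter of a middle site with all the objects to its left. The subspace in theorem \ref{teor1} is $o\otimes\C^2$. Let $J$ be the projection onto the antisymmetric vector of $\C^2\otimes\C^2$, so that $1-2J$ exchanges the two spins. Fix a rational number $\epsilon>0$ with
\begin{equation}\label{eqeps}
\epsilon^2\,2^{p+1}|Q|\leq1/4 .
\end{equation}
We define $h$ as the sum of the following nonnegative operators on two adjacent sites.
\begin{enumerate}[(H1)]
\item The projection $F$ onto the pairs that are not allowed.
\item For each rule, the operator $B^*B$, where
\[
B=|\sigma\tau\rangle\langle\sigma\tau|\otimes1-\epsilon\,|\sigma\tau\rangle\langle\sigma'\tau'|\otimes U_g^*
\]
and $U_g$ acts on the left spin.
\item On the left site, the projection onto the letters, other than $\halt$, that contain the head and have no move.
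\item On the left site, $|\start\rangle\langle\start|\otimes1+|\test\rangle\langle\test|\otimes\Pi$, where $\Pi=|e_1\rangle\langle e_1|$.
\item The operator $\epsilon^2J$ on the two spins. This term is omitted if one of the sites is a wall, or if the left letter is marked as first and is not $\halt$.
\end{enumerate}
These terms commute with the projections onto walls. As $\epsilon\to0$, the matrix $h$ tends to a fixed diagonal matrix, uniformly in $U_1$ and $U_2$.

The span of the legal words, with arbitrary spins, is invariant under $H_n$. On its orthogonal complement we have $H_n\geq1$ by (H1). In particular $H_0,H_1\geq1$. Let $E_n$ be the lowest eigenvalue of $H_n$.

\begin{lema}\label{lemaspec}
For $n\geq2$ we have $\epsilon^{2T(n)}/64\leq E_n\leq\epsilon^{2T(n)}$. Moreover, there is a unit vector $\Psi_n$ such that
\begin{equation}\label{eqgap}
H_n\geq\gamma_n\big(1-|\Psi_n\rangle\langle\Psi_n|\big),\qquad \gamma_n=\frac{\epsilon^{2T'(n)}}{4(n+1)^4},
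\end{equation}
and for every observable $A$ supported on the sites $r+2,\dots,n-1$,
\begin{equation}\label{eqbulk}
\langle\Psi_n,A\Psi_n\rangle=\varphi_{v_n}(A)+O(2^{-r}\|A\|).
\end{equation}
\end{lema}

\begin{proof}
It suffices to work in the legal subspace. Its vectors are functions $c\mapsto\psi(c)\in(\C^2)^{\otimes n}$ on the configurations. Define $(S\psi)(c)=U_g^*\psi(c')$ if $c$ moves to $c'$ with gate $g$, where $U_g$ acts on the first spin, and $(S\psi)(c)=0$ if $c$ has no move. A predecessor of a given configuration is determined by its state, the direction of the move and the pebbles carried. So there are at most $2^{p+1}|Q|$ predecessors, and \eqref{eqeps} gives $\|\epsilon S\|\leq1/2$. Hence $\|(1-\epsilon S)^{-1}\|\leq2$.

Put $\xi=(1-\epsilon S)\psi$ and $\phi=\xi(\halt)=\psi(\halt)$, and let $\xi'$ be the restriction of $\xi$ to the other configurations. Write $J_i$ for $J$ on the spins $i,i+1$, and let $\Pi$ act on the first spin. The energy $\mathcal{E}=\langle\psi,H_n\psi\rangle$ equals
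\begin{equation}\label{eqform}
\|\xi'\|^2+\|\psi(\start)\|^2+\|\Pi\psi(\test)\|^2+\epsilon^2\|J_1\phi\|^2+\epsilon^2\sum_c\sum_{i=2}^{n-1}\|J_i\psi(c)\|^2 .
\end{equation}
Suppose that $c$ reaches $\halt$ in $j$ moves with gates $g_1,\dots,g_j$, and let $V_c=U_{g_j}\cdots U_{g_1}$. Iterating $\psi=\xi+\epsilon S\psi$ along this run gives
\[
\|\psi(c)-\epsilon^jV_c^*\phi\|\leq2\|\xi'\| .
\]
We apply this to $\start$ and to $\test$, and we abbreviate $T=T(n)$ and $T'=T'(n)$. By \eqref{eqform},
\begin{equation}\label{eqfour}
\begin{gathered}
\|\xi'\|\leq\sqrt{\mathcal{E}},\qquad \|\phi\|\leq3\epsilon^{-T}\sqrt{\mathcal{E}},\\
\|\Pi V_{\test}^*\phi\|\leq3\epsilon^{-T'}\sqrt{\mathcal{E}},\qquad \|J_i\phi\|\leq\epsilon^{-1}\sqrt{\mathcal{E}}\quad(1\leq i<n).
\end{gathered}
\end{equation}
The first line gives $\|\psi\|\leq2\|\xi\|\leq8\epsilon^{-T}\sqrt{\mathcal{E}}$, which is the lower bound on $E_n$.

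Let $\eta$ be the function equal to $v_n^{\otimes n}$ at $\halt$ and to zero elsewhere, and let $\Psi=(1-\epsilon S)^{-1}\eta$. If $c$ reaches $\halt$ in $j$ moves, then $\Psi(c)=\epsilon^j(V_c^*v_n)\otimes v_n^{\otimes(n-1)}$. Otherwise $\Psi(c)=0$. Since $V_{\test}e_0=v_n$, all the terms of \eqref{eqform} vanish for $\Psi$ except the second, which equals $\epsilon^{2T}$. As $\|\Psi\|\geq1$, we get $E_n\leq\epsilon^{2T}$. We set $\Psi_n=\Psi/\|\Psi\|$.

To prove \eqref{eqgap}, let $\Gamma_i$ be the projection of the $i$-th spin onto $v_n^\perp$. Then $\|\Gamma_1\phi\|=\|\Pi V_{\test}^*\phi\|$, and
\[
\|\Gamma_{i+1}\phi\|=\|\Gamma_i(1-2J_i)\phi\|\leq\|\Gamma_i\phi\|+2\|J_i\phi\| .
\]
So \eqref{eqfour} gives $\|\Gamma_i\phi\|\leq(2i+1)\epsilon^{-T'}\sqrt{\mathcal{E}}$, and therefore
\[
\dist(\psi,\C\Psi)\leq2\dist(\xi,\C\eta)\leq2\Big(\|\xi'\|+\sum_{i=1}^n\|\Gamma_i\phi\|\Big)\leq2(n+1)^2\epsilon^{-T'}\sqrt{\mathcal{E}} .
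\]
This is \eqref{eqgap}.

Finally, $\Psi$ is within $2^{-r}$ of $\sum_{j\leq r}(\epsilon S)^j\eta$. This sum is supported on configurations with all the objects in the first $r+1$ sites. So it has the tensor factor $o\otimes v_n$ at each of the sites $r+2,\dots,n-1$, which proves \eqref{eqbulk}.
\end{proof}

\begin{remark}
The proof uses nothing about the configurations outside the run from $\start$, apart from the bound on the number of predecessors. They may loop, stop or merge with that run. Because of the factor $\epsilon$ in (H2), the automaton does not have to be reversible.
\end{remark}

\section{Proof of theorem 1}

We first describe the low temperature behavior of the interaction $h$ of section 3, for arbitrary data. Define $\nu=\nu(t)>0$ by
\[
t=\epsilon^{-8\nu^\ell}.
\]
In this section $t$ is large, and constants may depend on the automaton and on $\epsilon$, but not on $t$ or $n$. The next lemma says that $Z_n$ is essentially the indicator function of $n\geq\nu$, up to lengths that will turn out to be irrelevant.

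\begin{lema}\label{lemaZ}
There is a constant $C$ such that, as $t\to\infty$:
\begin{enumerate}[(a)]
\item $Z_n\leq e^{-\nu}$ for $n\leq\nu-C$, and $Z_n\leq2$ for $n\leq\nu^2$.
\item Uniformly for $\nu+C\leq n\leq\nu^2$, we have $Z_n\to1$ and $\rho_n-|\Psi_n\rangle\langle\Psi_n|\to0$ in the trace norm.
\item $Z_n\leq\nu^{C(1+n/\nu^2)}$ for all $n$.
\end{enumerate}
\end{lema}

\begin{proof}
By lemma \ref{lemaauto}(a), if $C$ is large then $T(n)\leq4\nu^\ell-\nu$ for $2\leq n\leq\nu-C$, and $T(n)\geq4\nu^\ell+\nu$ for $n\geq\nu+C$. By lemma \ref{lemaspec}, in the first case $tE_n\geq4^\nu/64$, and in the second $tE_n\leq4^{-\nu}$. The first bound also holds for $n=0,1$. Since $Z_n\leq d^ne^{-tE_n}$, this proves the first part of (a).

For $2\leq n\leq\nu^2$ we have $T'(n)=O(\nu^{\ell/2})$, so $\gamma_n\geq t^{-1/2}$. By \eqref{eqgap} and the min-max principle, all eigenvalues of $H_n$ after the first are at least $\gamma_n$. Together they contribute at most $d^{\nu^2}e^{-\sqrt t}=o(1)$ to $Z_n$, which completes (a). If also $n\geq\nu+C$, then $e^{-tE_n}\to1$. Moreover, by \eqref{eqgap}, a unit eigenvector $\Phi$ for $E_n$ satisfies
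\[
1-|\langle\Phi,\Psi_n\rangle|^2\leq E_n/\gamma_n\leq t^{-1/2}.
\]
This proves (b).

For (c), notice that if (H5) is omitted on the sites $i,i+1$ with $2\leq i<n$, then the pair at $i-1,i$ is not allowed. Hence
\begin{equation}\label{eqlower}
H_n\geq\sum_{i=1}^{n-1}h_i\geq\frac{\epsilon^2}2\sum_{i=2}^{n-1}(F_i+J_i).
\end{equation}
Divide the sites $2,\dots,n$ into at most $1+2n/\nu^2$ blocks of length at most $\nu^2$, and discard the terms between different blocks.

On a block of length $L$, the operators $\sum F_i$ and $\sum J_i$ act on different tensor factors. The first has integer eigenvalues. Its kernel is spanned by the words with only allowed pairs, and there are at most $4|Q|(L+2)^{p+1}$ of these. The kernel of the second is the symmetric subspace, of dimension $L+1$. If $\langle\phi,\sum J_i\phi\rangle=\mathcal{E}$, then an adjacent transposition moves $\phi$ by at most $2\sqrt{\mathcal{E}}$, and so any permutation moves it by at most $L^2\sqrt{\mathcal{E}}$. Averaging over permutations, we find that $\phi$ is within $L^2\sqrt{\mathcal{E}}$ of the kernel. So the nonzero eigenvalues of $\sum J_i$ are at least $L^{-4}$.

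The function $H\mapsto\Tr e^{-tH}$ is decreasing for the operator order. Therefore $Z_n$ is at most $d$ times a product over the blocks of factors bounded by
\[
4|Q|(L+2)^{p+2}+d^L\exp\big(-t\epsilon^2L^{-4}/2\big)\leq\nu^{O(1)},
\]
and (c) follows.
\end{proof}

We can now find the law of the segment lengths. Let $I=[\frac{\log\nu}{2\nu},\frac{2\log\nu}{\nu}]$.

\begin{lema}\label{lemalength}
For large $t$, the hypothesis of lemma \ref{lemawalls} holds for some $P\in I$. Let
\[
\hat\pi_n=\frac{(n+1)\pi_n}{\sum_j(j+1)\pi_j},\qquad q_n=(1-e^{-P})\,e^{-(n-\lceil\nu\rceil)P}\,1_{\{n\geq\nu\}} .
\]
Then $\sum_n|\hat\pi_n-q_n|\to0$ as $t\to\infty$.
\end{lema}

\begin{proof}
We claim that, uniformly for $x\in I$,
\begin{equation}\label{eqsum}
\sum_{n\geq0}\Big(1+\frac n\nu\Big)\big|Z_n-1_{\{n\geq\nu\}}\big|\,e^{-(n+1)x}=o\big(e^{-\nu x}/x\big).
\end{equation}
Observe that $e^{-\nu x}/x\geq\nu^{-2}$. We apply lemma \ref{lemaZ} in four ranges. The terms with $n\leq\nu-C$ contribute $O(\nu e^{-\nu})$. Those with $|n-\nu|<C$ contribute $O(e^{-\nu x})$, and $x\to0$. Those with $\nu+C\leq n\leq\nu^2$ contribute $o(1)\sum_{n\geq\nu}(1+n/\nu)e^{-nx}=o(e^{-\nu x}/x)$. For $n>\nu^2$ we have $Z_n\leq e^{nx/2}$, so these terms contribute less than any negative power of $\nu$. This proves \eqref{eqsum}.

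It follows that $\sum_nZ_ne^{-(n+1)x}$ is continuous on $I$ and equals $(1+o(1))e^{-\nu x}/x$. This tends to infinity at the left end of $I$ and to zero at the right end. So it equals $1$ at some $P\in I$, the corresponding vector $\pi$ has finite mean, and $e^{-\nu P}/P\to1$. Consequently $q_n=(1+o(1))e^{-(n+1)P}$ uniformly for $n\geq\nu$, and \eqref{eqsum} gives
\[
\sum_n(1+n/\nu)\,|\pi_n-q_n|\to0 .
\]
Also $\sum_nq_n|(n+1)/\nu-1|=O(1/(\nu P))\to0$. Hence the vector $((n+1)\pi_n/\nu)_n$ is within $o(1)$ of $q$ in $\ell^1$, and so is its normalization $\hat\pi$.
\end{proof}

\begin{prop}\label{propfollow}
Let $m_k$ be the measures \eqref{eqmk}. There are integers $k=k(t)\to\infty$ and numbers $\lambda=\lambda(t)\in[0,1]$ such that, in the weak* sense,
\[
\omega_t-\big(\lambda\varphi_{m_k}+(1-\lambda)\varphi_{m_{k+1}}\big)\to0\qquad\text{as }t\to\infty .
\]
Moreover, there are $t_k\to\infty$ such that $\omega_{t_k}-\varphi_{m_k}\to0$.
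\end{prop}

\begin{proof}
Fix a local observable $A$. In the stationary renewal process, the origin belongs to a block formed by a wall and the following segment. This segment has length $n$ with probability $\hat\pi_n$, and given $n$ the origin is uniformly distributed in the block. The vector $q$ gives mass $1-o(1)$ to $[\nu+C,2\nu]$. So, by lemma \ref{lemalength}, with probability $1-o(1)$ the length $n$ lies in this interval and the support of $A$ lies in the sites $\lceil\sqrt n\rceil+2,\dots,n-1$ of the segment. Lemma \ref{lemawalls}, lemma \ref{lemaZ}(b) and \eqref{eqbulk} then give
\begin{equation}\label{eqaverage}
\omega_t(A)=\sum_{\nu\leq n\leq2\nu}q_n\,\varphi_{v_n}(A)+o(1).
\end{equation}

Define $k$ by $n_k<\nu\leq n_{k+1}$, so that $2\nu\leq n_{k+2}$. We split the sum at $n_{k+1}$ and use lemma \ref{lemaauto}(b). On the first part, $v_n$ is periodic with period $M_k\leq\sqrt{n_k}\leq\sqrt{2\nu}$, and its distribution over a period is $m_k$. If the second part is nonempty, then $n_{k+1}<2\nu$. On that part $v_n$ is periodic with period $M_{k+1}\leq\sqrt{2\nu}$ and distribution $m_{k+1}$.

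On an interval of length at most $\sqrt{2\nu}$, the weights $q_n$ with $n \geq \nu$ have total mass $O(P\sqrt\nu)$ and vary by a factor $1+O(P\sqrt\nu)$. Since $P\sqrt\nu\to0$, we can discard the incomplete periods and average over the complete ones. This proves the first assertion with $\lambda=\sum_{n\leq n_{k+1}}q_n$. For the second, define $t_k$ by $\nu(t_k)=2n_k$. Then $2\nu\leq n_{k+1}$, so $\lambda(t_k)\to1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{teor1}]
We take
\[
U_1=\begin{pmatrix}\cos2\pi\alpha&-\sin2\pi\alpha\\ \sin2\pi\alpha&\cos2\pi\alpha\end{pmatrix},\qquad U_2=\begin{pmatrix}1&0\\0&e^{2\pi i\alpha}\end{pmatrix}.
\]
Then $U_2^bU_1^ae_0=v(a\alpha,b\alpha)$, where $v(x,y)=(\cos2\pi x,e^{2\pi iy}\sin2\pi x)$ defines a Lipschitz map from $(\mathbb{R}/\mathbb{Z})^2$ onto $\mathbb{S}$. The lists below do not depend on $\alpha$, and neither do the automaton and $\epsilon$. Expanding $B^*B$ in (H2) and using $U_gU_g^*=1$, we see that $h=h_\alpha$ has the form stated in the theorem. For small $\epsilon$ it is as close as we wish to a fixed classical interaction.

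We choose lists that read the binary digits of $\alpha$. Group the indices $k$ into consecutive rounds $r=1,2,\dots$, where round $r$ contains $2^{3r^2}$ indices. To each index $k$ of round $r$, assign the first $2r^2$ digit positions not yet used, divided into $r$ pairs of blocks of $r$ consecutive positions. Set $M_k=r$. If the two blocks of the $i$-th pair start at the positions $j+1$ and $j'+1$, set $(a_{k,i},b_{k,i})=(2^j,2^{j'})$.

Modulo $1$, the number $2^j\alpha$ is within $2^{-r}$ of the dyadic number written in the block that starts at $j+1$. Let $\mathcal{D}_r$ be the set of averages of $r$ Dirac measures at points $v(x,y)$ with $x,y\in2^{-r}\mathbb{Z}$. In the Wasserstein distance, $m_k$ is then within $O(2^{-r})$ of an element of $\mathcal{D}_r$. This element depends only on the digits assigned to $k$, and every element of $\mathcal{D}_r$ arises from some choice of these digits. Also, $\mathcal{D}_r$ is $o(1)$-dense in the probability measures on $\mathbb{S}$ as $r\to\infty$.

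To prove (i), regard $K$ as a set of measures. Since $K$ is compact and connected, for each $j$ and each point of $K$ there is a finite chain in $K$ that starts at this point, has steps smaller than $1/j$ and is $1/j$-dense in $K$. Joining such chains, we obtain a sequence $(m'_k)$ whose set of accumulation points is $K$ and whose consecutive distances tend to zero. Prescribe any finite number of initial digits of $\alpha$, and choose the remaining ones so that $\dist(m_k,m'_k)\to0$. Proposition \ref{propfollow} gives $\Acc(h_\alpha)=K$, and the parameters obtained in this way are dense.

To prove (ii), recall that the binary digits are independent for the Lebesgue measure. The probability that some word of length $2r^2$ is read by no index of round $r$ is at most
\[
2^{2r^2}\big(1-2^{-2r^2}\big)^{2^{3r^2}}\leq2^{2r^2}\exp(-2^{r^2}).
\]
This is summable in $r$. So for almost every $\alpha$ all the words are read in every large round, and $(m_k)$ accumulates at every probability measure on $\mathbb{S}$. By proposition \ref{propfollow}, $\Acc(h_\alpha)=\mathcal{F}$.
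\end{proof}

The same family has sensitive dependence in the sense of Coronel and Rivera-Letelier \cite{CRL15}: no sequence of temperatures chosen in advance restores convergence.

\begin{corol}
Let $t_j\to\infty$. For $\alpha$ in a residual set, the equilibrium states $(\omega_{t_j})_j$ of $h_\alpha$ accumulate at every point of $\mathcal{F}$.
\end{corol}

\begin{proof}
Let $O$ be an open set of states that meets $\mathcal{F}$, and let $N\geq1$. The set of $\alpha$ such that $\omega_{t_j}\in O$ for some $j\geq N$ is open by (E1). It is dense by theorem \ref{teor1}(i), applied to a single point of $O\cap\mathcal{F}$. We intersect these sets over all $N$ and all such $O$ in a countable base.
\end{proof}

The phenomenon also occurs with only two states per site.

\begin{corol}\label{corqubit}
There is a family of interactions with $d=2$ and a fixed finite range, of the same form in $\alpha$, that satisfies (i) and (ii) of theorem \ref{teor1} with $\mathcal{F}$ replaced by an affinely homeomorphic set of states.
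\end{corol}

\begin{proof}
Encode the basis vectors of $\C^d$ by distinct binary codewords of the form $110x_10x_20\cdots x_r0$, all of length $\kappa=2r+3$. Two occurrences of codewords never overlap, because a codeword ends in $0$ and contains $11$ only at its beginning. The new interaction has two terms. The first acts as $h_\alpha$ on pairs of adjacent codewords and vanishes on all other strings of length $2\kappa$. The second gives energy $1$ to each site that is not covered by a codeword. Both preserve the positions of the codewords, and in particular those of the codewords for $\#$. So the proof of lemma \ref{lemawalls} applies to these walls.

If two consecutive walls start at distance $j$, the partition function between them is $Z_n+Y_j$ when $j=\kappa(n+1)$, and $Y_j$ otherwise. Here $Y_j$ is the contribution of the strings with uncovered sites, which is positive for $j>\kappa$. A string with $u$ uncovered sites has at most $u+1$ runs of adjacent codewords. The bound of lemma \ref{lemaZ}(c) applies to each run, since \eqref{eqlower} uses only interior bonds. With $\delta=2\nu^Ce^{-t}$, we get
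\[
Y_j\leq\nu^{C(1+j/\nu^2)}\sum_{u\geq1}\binom ju\delta^u\leq\nu^{C(1+j/\nu^2)}\,j\delta e^{j\delta}.
\]
Hence $\sum_jjY_je^{-jx/\kappa}\leq e^{-t/2}$ for $x\in I$ and large $t$.

Measuring lengths in units of $\kappa$, these terms are absorbed by the error in \eqref{eqsum}. So, with probability $1-o(1)$, the origin lies in a fully covered segment, and lemma \ref{lemalength} gives the law of its length. Thus \eqref{eqaverage} holds with $\varphi_v$ replaced by the average $\tilde\varphi_v$ of the $\kappa$ translates of its encoded version. The map $m\mapsto\int\tilde\varphi_v\,dm(v)$ is affine and continuous. It is injective, because an encoded observable $A$ has expectation $\varphi_m(A)/\kappa$. The rest of the proof of theorem \ref{teor1} is unchanged.
\end{proof}

\section{Proof of theorem 2}

We apply proposition \ref{propfollow} again, this time with fixed gates and with all the information in the lists.

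\begin{proof}[Proof of theorem \ref{teor2}]
Take $U_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and let $U_2$ be the identity. Let $M_k$ be the denominator of $x_k$. Let the $k$-th list consist of $x_kM_k$ copies of $(1,0)$ and $(1-x_k)M_k$ copies of $(0,0)$. Then
\[
m_k=x_k\delta_{e_1}+(1-x_k)\delta_{e_0}.
\]
The interaction $h$ has rational entries and can be computed from a program for $(x_k)$. Multiplying it by a common denominator only rescales $t$. Let $A$ be the projection onto $o\otimes e_1$ at one site, so that $\varphi_{m_k}(A)=x_k$. Proposition \ref{propfollow} gives the two equalities in the theorem, and it shows that $\omega_t$ converges exactly when $(x_k)$ does.

We now prove $\Pi_3$-hardness. Finiteness of a computably enumerable set is a $\Sigma_2$-complete property \cite[Chapter IV]{Soa87}. So every $\Pi_3$ statement can be effectively put in the form ``$W_j$ is finite for all $j\geq1$'', where the sets $W_j$ are uniformly computably enumerable. Enumerate these sets together, without repetitions and with at most one new element at each step. Set $x_{2k}=1/j$ if an element of $W_j$ appears at step $k$, and let all the other terms be zero. Then $(x_k)$ converges if and only if every $W_j$ is finite. By the first part, the existence of the zero temperature limit is $\Pi_3$-hard.

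It remains to show that the problem belongs to $\Pi_3$. For an interaction $g$ of range $R$, cutting an interval in two changes the logarithm of the partition function by at most $R\|g\|$. So the approximation of $P(g)$ on $N$ sites has error at most $R\|g\|/N$, and $P(g)$ is computable from $g$. Let $t$ be rational, and let $A$ be a Hermitian local observable with entries in $\mathbb{Q}[i]$. By (E3), the left and right difference quotients of $x\mapsto P(th-xA)$ at $0$ converge to $\omega_t(A)$ from below and from above. Hence $\omega_t(A)$ is computable, uniformly in $h$, $t$ and $A$. By (E1), the limit exists if and only if
\[
\forall A\ \ \forall j\geq1\ \ \exists N\ \ \forall t,t'\in\mathbb{Q}\cap(N,\infty):\quad|\omega_t(A)-\omega_{t'}(A)|\leq1/j,
\]
where $A$ runs over the observables above. The last inequality is a $\Pi_1$ condition, so the whole statement is $\Pi_3$.
\end{proof}

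\end{document}
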